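\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\phisub}{\textsc{$\Phi$-Subset}}
\newcommand{\phiext}{\textsc{$\Phi$-Extension}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pb}[3]{\begin{center}\fbox{\parbox{0.95\textwidth}{#1\\ Input: #2\\ #3}}\end{center}}

\title{Exact Algorithms via Sampling with Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaspers and Lee proved that a $b^{n-|X|}c^kN^{O(1)}$ time algorithm for \phiext{} gives a randomized $(1+b-\frac1c)^nN^{O(1)}$ time algorithm for \phisub{}. Their deterministic and enumeration versions lose a factor $2^{o(n)}$. We strengthen these theorems in two ways. First, under the same hypotheses, we remove the factor $2^{o(n)}$, and our algorithm for \phisub{} needs only polynomial space beyond that of the subroutine. Second, for enumerating the minimal solutions of deletion problems with obstructions of bounded size, we lower the base $1+b-\frac1c$ itself, for all $b\ge1$ and $c>1$. The tool is a random sample that may contain elements outside the solution. For arbitrary problems we show that the base cannot be lowered when it is at most $2$. This is unconditional for enumeration, and holds for \phisub{} unless circuit satisfiability has an exponentially faster algorithm than exhaustive search. As case studies, we obtain
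\begin{itemize}
\item an upper bound of $1.5933^n$ on the number of minimal 3-hitting sets, where the bound of Gaspers and Lee is $1.6627^n$ and the lower bound is $1.5848^n$,
\item enumeration of these sets in randomized time $O(1.5933^n)$, and in deterministic time $O(1.5968^n)$ with polynomial space,
\item an upper bound of $(2-\frac{\pi^2}{6d}+O(d^{-2}))^n$ for minimal $d$-hitting sets, in place of $(2-\frac1d)^n$, and
\item an upper bound of $1.5933^n$ for minimal feedback vertex sets in tournaments.
\end{itemize}
\end{abstract}

\section{Introduction}

Many NP-hard problems ask for a subset of an $n$-element universe with a prescribed property, or for a list of all such subsets. Exhaustive search takes $2^n$ steps, and one would like general methods that reduce the base of this exponential. A typical example is to list the minimal $d$-hitting sets: given a hypergraph whose edges have at most $d$ vertices, find all inclusion-minimal vertex sets that meet every edge.

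We use the formalism of Fomin et al.~\cite{FGLS}. An \emph{implicit set system} $\Phi$ assigns to each instance $I$ a universe $U_I$ and a family $\cF_I$ of subsets of $U_I$. We write $n=|U_I|$ and $N=|I|\ge n$. Throughout, computing $U_I$ and testing membership in $\cF_I$ take polynomial time.

\pb{\phisub}{An instance $I$.}{Output: A member of $\cF_I$, if there is one.}
\pb{\phiext}{An instance $I$, a set $X\subseteq U_I$, and an integer $k$.}{Question: Is $X\cup T\in\cF_I$ for some $T\subseteq U_I\setminus X$ with $|T|\le k$?}

Monotone local search~\cite{FGLS} samples a set $X$, hopes that it lies inside a solution, and calls an algorithm for \phiext{}. Gaspers and Lee~\cite{GL} showed that a subroutine with running time $b^{n-|X|}c^kN^{O(1)}$ leads to a randomized running time of $(1+b-\frac1c)^nN^{O(1)}$, the case $b=1$ being due to~\cite{FGLS}. Both papers derandomize the method and adapt it to enumeration, at the cost of a factor $2^{o(n)}$. The derandomization also needs superpolynomial space, a drawback pointed out in~\cite{FGLS}. Later, Esmer et al.~\cite{EKMNS} extended the method to approximation, again with a factor $2^{o(n)}$ in the deterministic version. They also proved that the base $2-\frac1c$ is optimal when the subroutine is an oracle, and remarked that their technique applies to the base of~\cite{GL}. Recently, Gaspers~\cite{G26} extended the method to subroutines whose running time depends on the sample.\footnote{We have not seen the full text of~\cite{G26}, and our numerical comparisons do not include its applications.}

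In this paper we determine how far the theorems of~\cite{GL} can be improved as they stand, and then go further for a large class of problems. The overhead of derandomization can be made polynomial in both time and space. The base cannot be lowered in general, and we prove this without oracles. For enumerating the minimal solutions of a deletion problem with obstructions of bounded size, however, the base $1+b-\frac1c$ is never optimal when $c>1$.

The gain comes from letting $X$ contain wrong elements. Allowing $\eps n$ of them multiplies the number of useful samples by $2^{\Omega(\eps\log(1/\eps))n}$. If obstructions are small, a greedy procedure removes them afterwards at a cost of only $2^{O(\eps)n}$. Starting points with errors of both kinds are familiar from Sch\"oning's algorithm~\cite{Sch}. Our use of one private edge for each solution element, together with a random order, follows the critical clause argument of Paturi, Pudl\'ak and Zane~\cite{PPZ}.

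Our first case study concerns minimal $d$-hitting sets. The table lists bases of exponential bounds on their number. The previous upper bounds are the best we know of. Lonc and Truszczy\'nski~\cite{LT} had earlier proved the bound $1.6702$ for $d=3$, where the lower bound $10^{1/5}$ goes back to Tomescu.
\begin{center}
\begin{tabular}{llll}
$d$ & lower bound \cite{CCGK} & previous upper bound & this paper\\\hline
3 & $1.5848$ & $1.6627$ \cite{GL} & $1.5933$\\
4 & $1.6618$ & $1.75$ \cite{FGLS} & $1.681$\\
5 & $1.7114$ & $1.8$ \cite{FGLS} & $1.736$\\
large & $2-O(\frac{\log d}{d})$ & $2-\frac1d$ \cite{FGLS} & $2-\frac{\pi^2}{6d}+O(d^{-2})$
\end{tabular}
\end{center}
The constant $\pi^2/6$ also appears in the analysis of the PPSZ algorithm~\cite{PPSZ}. Gurumukhani et al.~\cite{GKPRST} recently obtained sharp bounds for a related problem, in which $d=3$ and only solutions of minimum size are counted.

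Our second case study refines the analysis for $d=3$, from $1.5968$ to the value $1.5933$ in the table. This closes almost nine tenths of the gap left in~\cite{GL}. It also improves the bound $1.5949^n$ of Mnich and Teutrine~\cite{MT} for minimal feedback vertex sets in tournaments, which are a special case.

\section{Preliminaries}

Let $b,c\ge1$ be rational constants, and put
\[
p=1-\frac1c,\qquad \gamma=b+p=1+b-\frac1c .
\]
We write $U$ for $U_I$, and $H(\cdot)$ for entropy with natural logarithms. For a number $x\in[0,1]$, $H(x)$ is the binary entropy. Subroutines are deterministic. A randomized enumeration algorithm outputs only members of $\cF_I$, and outputs all of them with probability more than $\frac12$.

Let $\cF^k_{I,X}$ consist of the $k$-sets $T\subseteq U\setminus X$ with $X\cup T\in\cF_I$. As in~\cite{GL}, $\Phi$ is \emph{$(b,c)$-uniform} if always $|\cF^k_{I,X}|\le b^{n-|X|}c^kn^{O(1)}$. It is \emph{efficiently} so if $\cF^k_{I,X}$ can be listed in time $b^{n-|X|}c^kN^{O(1)}$.

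We call $\Phi$ a \emph{deletion system} if $\cF_I$ consists of the minimal members of a family $\cG_I$ that is closed under supersets and has a polynomial-time membership test. The members of $\cG_I$ are the \emph{solutions}. A \emph{minimal extension} of $X$ is an inclusion-minimal $T\subseteq U\setminus X$ with $X\cup T\in\cG_I$. Let $\cM^k_{I,X}$ be the family of minimal extensions of size $k$. The system is (efficiently) \emph{hereditarily $(b,c)$-uniform} if the bounds above hold for $\cM^k_{I,X}$. This implies (efficient) $(b,c)$-uniformity, because $\cF^k_{I,X}\subseteq\cM^k_{I,X}$. It is also what one proves by deleting $X$ from the instance and listing the minimal solutions of the rest, as the enumeration case studies of~\cite{GL} do.

A deletion system has \emph{rank $d$} if $\cG_I$ is the family of hitting sets of a hypergraph on $U$ with edges of size at most $d$. In that case, for $S\in\cF_I$ and $v\in S$, minimality gives an edge that meets $S$ only in $v$. We fix one such edge, write it as $W_v\cup\{v\}$ with $v\notin W_v$, and call $W_v$ the \emph{witness} of $v$. Thus $|W_v|\le d-1$, and $W_v$ is contained in $Z=U\setminus S$.

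\section{Results}

Our first result lowers the base in Theorems 3 and 4 of~\cite{GL} for all systems of bounded rank. Lemma~\ref{lem:jensen} gives explicit values of $\beta$.

\begin{theorem}\label{thm:errors}
For $b\ge1$, $c>1$ and $d\ge2$ there is a constant $\beta<1+b-\frac1c$ such that every hereditarily $(b,c)$-uniform deletion system of rank $d$ satisfies $|\cF_I|\le\beta^nn^{O(1)}$. If the system is efficiently hereditarily $(b,c)$-uniform, then a randomized algorithm enumerates $\cF_I$ in time $\beta^nN^{O(1)}$.
\end{theorem}

The second result has the same hypotheses as Theorems 1, 2 and 4 of~\cite{GL}, and implies all three. It is new also for $b=1$.

\begin{theorem}\label{thm:det}
If \phiext{} can be solved in time $b^{n-|X|}c^kN^{O(1)}$, then \phisub{} can be solved deterministically in time $(1+b-\frac1c)^nN^{O(1)}$, using polynomial space in addition to that of the subroutine. If $\Phi$ is efficiently $(b,c)$-uniform, then $\cF_I$ can be enumerated deterministically within the same time bound.
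\end{theorem}

An exponential gain for bounded rank is also possible without randomness.

\begin{theorem}\label{thm:deterrors}
For $b\ge1$, $c>1$ and $d\ge2$ there is a constant $\beta'<1+b-\frac1c$ such that, for every efficiently hereditarily $(b,c)$-uniform deletion system of rank $d$, the family $\cF_I$ can be enumerated deterministically in time $(\beta')^nN^{O(1)}$.
\end{theorem}

It is natural to hope for a smaller base without any assumption on the rank. The last result rules this out. The case $\gamma>2$ is excluded because exhaustive search is faster there.

\begin{theorem}\label{thm:lower}
Let $c>1$, $\gamma\le2$ and $0<\eps<\gamma-1$.
\begin{enumerate}
\item[(i)] There is a deletion system that is efficiently hereditarily $(b,c)$-uniform and has $|\cF_I|\ge(\gamma-\eps)^n$ for infinitely many $n$.
\item[(ii)] There are $\delta>0$ and an implicit set system $\Phi$ with the following properties. \phiext{} can be solved in time $b^{n-|X|}c^kN^{O(1)}$, and a $(\gamma-\eps)^nN^{O(1)}$ time algorithm for \phisub{} would decide the satisfiability of Boolean circuits with $\nu$ inputs and size $m$ in time $2^{(1-\delta)\nu}m^{O(1)}$.
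\end{enumerate}
\end{theorem}

Part (ii) is a reduction from unrestricted circuits. It does not rely on the Exponential Time Hypothesis, whose refutation has recently been announced~\cite{ETH}.

\section{Random Sampling with Errors}\label{sec:random}

This section proves Theorem~\ref{thm:errors}. Fix a deletion system of rank $d$ and a number $q\in(0,1]$, and consider the following process.
\begin{enumerate}
\item Give each $u\in U$ an independent uniform label $x_u\in[0,1]$. Let $X=\{u:x_u\le q\}$.
\item Take a minimal extension $T$ of $X$.
\item Starting from $X\cup T$, visit the elements of $X$ in order of decreasing label. Discard the visited element whenever the remaining set is still a solution.
\end{enumerate}
The result is always a minimal solution. For $S\in\cF_I$ and $v\in S$, let $\mu_v=\min_{u\in W_v}x_u$, with $\mu_v=1$ if $W_v$ is empty. Let $\cE_S$ be the event that every $v\in S$ with $\mu_v\le q$ has $x_v<\mu_v$.

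\begin{lemma}\label{lem:event}
If $\cE_S$ occurs, then $T=S\setminus X$ is a minimal extension of $X$, and step 3 turns $X\cup T$ into $S$.
\end{lemma}

\begin{proof}
The set $X\cup T$ contains $S$, so it is a solution. Each $v\in T$ has $x_v>q$ and therefore $\mu_v>q$. Hence $X\cup T$ meets the edge $W_v\cup\{v\}$ only in $v$, and $T$ is minimal.

We show by induction that step 3 discards exactly the elements of $X\cap Z$. When such an element is visited, the other remaining elements include $S$, so it is discarded. When $v\in S\cap X$ is visited, every element of $W_v\cap X$ has a larger label and has already been discarded. So $v$ is needed for its edge and is kept.
\end{proof}

We weight this event by the inverse of the cost of finding $T$, and define
\[
\omega(S)=\E\bigl[\mathbf 1_{\cE_S}\,b^{-(n-|X|)}c^{-|S\setminus X|}\bigr].
\]
For $x\le q$ let $f(x)=x$ and $g(x)=1$. For $x>q$ let $f(x)=q+\frac{1-q}{bc}$ and $g(x)=\frac1b$. Integrating over the labels of $S$, which are independent given those of $Z$, yields
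\begin{equation}\label{eq:omega}
\omega(S)=\int_{[0,1]^Z}\prod_{u\in Z}g(x_u)\prod_{v\in S}f(\mu_v)\,dx .
\end{equation}

\begin{lemma}\label{lem:jensen}
Let $\xi_1,\dots,\xi_{d-1}$ be independent with a common density $\sigma$ on $[0,1]$. Suppose that
\[
A=\int_0^1\sigma\ln\frac{\sigma}{g}\qquad\text{and}\qquad B=-\E\ln f\bigl(\min\{\xi_1,\dots,\xi_{d-1}\}\bigr)
\]
are finite. Then $\omega(S)\ge\beta^{-n}$ for all $S\in\cF_I$ and all $\beta\ge e^{\max\{A,B\}}$.
\end{lemma}

\begin{proof}
Draw the labels of $Z$ independently from $\sigma$. By~\eqref{eq:omega} and Jensen's inequality,
\[
\ln\omega(S)\ge\sum_{u\in Z}\E\ln\frac{g(x_u)}{\sigma(x_u)}+\sum_{v\in S}\E\ln f(\mu_v)\ge-|Z|A-|S|B .
\]
The last step uses that $f$ is nondecreasing and $|W_v|\le d-1$.
\end{proof}

Taking $q=p/\gamma$ and $\sigma$ uniform on $(q,1]$ forbids errors and gives $A=B=\ln\gamma$. This is the bound of Gaspers and Lee. A small rate of errors does better.

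\begin{lemma}\label{lem:strict}
If $c>1$, then $q$ and $\sigma$ can be chosen so that $\max\{A,B\}<\ln\gamma$.
\end{lemma}

\begin{proof}
Let $q_0=p/\gamma\in(0,1)$ and $q=q_0+K\eps$. Let $\sigma$ spread mass $\eps$ uniformly over $[0,q]$ and mass $1-\eps$ uniformly over $(q,1]$. Since $b/(1-q_0)=\gamma$, for fixed $K$ and $\eps\to0$ we have
\[
A=\eps\ln\frac\eps q+(1-\eps)\ln\frac{(1-\eps)b}{1-q}=\ln\gamma+\eps\ln\eps+O(\eps).
\]
Next, $f(1)=\frac1\gamma+K\eps(1-\frac1{bc})\le1$. Bounding a maximum of nonnegative terms by their sum gives
\begin{align*}
B&\le-\ln f(1)+(d-1)\,\E\ln\frac{f(1)}{f(\xi_1)}
=-\ln f(1)+(d-1)\eps\Bigl(1+\ln\frac{f(1)}q\Bigr)\\
&\le\ln\gamma-\gamma\Bigl(1-\frac1{bc}\Bigr)K\eps+(d-1)\Bigl(1+\ln\frac1{q_0}\Bigr)\eps+O(\eps^2).
\end{align*}
Choose $K$ so that the total coefficient of $\eps$ is negative, and then take $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:errors}]
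By Lemmas~\ref{lem:jensen} and~\ref{lem:strict}, there is a rational $\beta<\gamma$ with $\omega(S)\ge\beta^{-n}$ for all $S\in\cF_I$. For $0\le t,\ell\le n$, put $C_{t,\ell}=b^{n-t}c^\ell$. A \emph{$(t,\ell)$-trial} draws a uniformly random $t$-set $X$ with a uniformly random order, and runs step 3 for every $T\in\cM^\ell_{I,X}$. Let $P_{t,\ell}(S)$ be the probability that $S$ is among its results. Lemma~\ref{lem:event} gives
\[
\omega(S)\le\sum_{t,\ell}\Pr[|X|=t]\,\frac{P_{t,\ell}(S)}{C_{t,\ell}} .
\]
So for every $S$ there is a pair $(t,\ell)$ with
\begin{equation}\label{eq:pair}
P_{t,\ell}(S)\ge\frac{C_{t,\ell}}{(n+1)\beta^n}.
\end{equation}
A trial has at most $C_{t,\ell}n^{O(1)}$ results. Hence each pair satisfies~\eqref{eq:pair} for at most $\beta^nn^{O(1)}$ sets $S$, which proves the bound on $|\cF_I|$.

The algorithm runs $\lceil(n+1)^2\beta^n/C_{t,\ell}\rceil$ trials for every pair with $C_{t,\ell}\le(n+1)\beta^n$. Other pairs cannot satisfy~\eqref{eq:pair}. This takes time $\beta^nN^{O(1)}$. Each of the at most $2^n$ sets in $\cF_I$ is missed with probability at most $e^{-(n+1)}$, and a union bound completes the proof.
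\end{proof}

\section{Derandomization}

We now prove Theorems~\ref{thm:det} and~\ref{thm:deterrors}. The next lemma generalizes the set-inclusion families of~\cite{FGLS}, and replaces their $2^{o(n)}$ overhead by a polynomial. Splitting into a constant number of blocks is a device that Dantsin et al.~\cite{Dantsin} used for covering codes. We avoid storing the family for a block by describing it with a few hash functions.

\begin{lemma}\label{lem:cover}
Fix an integer $a\ge1$ and $\eps>0$. Let $0\le t_i\le n_i$ for $1\le i\le a$, with $\sum_in_i=n=|U|$ and $\sum_it_i=t$. One can list at most
\[
n^{O(1)}\binom nt\Big/\prod_{i=1}^a\binom{n_i}{t_i}
\]
sets of size $t$ with the following property. For every partition $(U_1,\dots,U_a)$ of $U$ with $|U_i|=n_i$, some listed set $X$ has $|X\cap U_i|=t_i$ for all $i$. The algorithm uses polynomial space and time $2^{\eps n}n^{O(1)}$ per listed set.
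\end{lemma}

\begin{proof}
We first achieve polynomial space and total time $2^{O(n)}$. Let $K=\prod_i\binom{n_i}{t_i}$ and $j=\lfloor\log_2K\rfloor$. Take a pairwise independent family of $2^{O(n)}$ functions $h:\{0,1\}^n\to\{0,1\}^j$, such as the affine maps with Toeplitz matrices. Let $\cC_h$ be the family of $t$-sets $X$ with $h(X)=0$, and choose $h$ at random.

For a fixed partition, the number of suitable sets in $\cC_h$ has mean $\mu=K2^{-j}\ge1$ and variance at most $\mu$. It is therefore positive with probability at least $\mu^2/(\mu^2+\mu)\ge\frac12$. By Markov's inequality, $|\cC_h|\le8\binom nt/K$ with probability at least $\frac34$. So for any collection of partitions, some $\cC_h$ of at most this size serves a quarter of them. There are at most $a^n$ partitions, so $O(n)$ greedily chosen functions serve them all. We store only these functions. Finding them and listing their families are exhaustive searches that take time $2^{O(n)}$ and polynomial space.

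Now split $U$ into a constant number $r$ of blocks $Q_1,\dots,Q_r$ of size at most $\lceil n/r\rceil$. Go through the polynomially many possible tables $n_{ij}=|U_i\cap Q_j|$. For each table and each $i$, choose numbers $t_{ij}$ with $\sum_jt_{ij}=t_i$ that maximize $\prod_j\binom{n_{ij}}{t_{ij}}$. Vandermonde's identity gives
\[
\prod_j\binom{n_{ij}}{t_{ij}}\ge(n+1)^{-r}\binom{n_i}{t_i}
\qquad\text{and}\qquad
\prod_j\binom{|Q_j|}{\sum_it_{ij}}\le\binom nt .
\]
Apply the first construction in every block, and list all unions of one set from each block by $r$ nested loops. The two inequalities give the bound on the length of the list. Regenerating the list of a block takes time $2^{O(n/r)}$, which is $O(2^{\eps n})$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
If $c=1$, call the subroutine with $X=\emptyset$. So let $c>1$. For each $k\le n$, put $t=\lfloor(k+1)p\rfloor\le k$. Apply Lemma~\ref{lem:cover} with class sizes $(k,n-k)$ and targets $(t,0)$, and call the subroutine on $(I,X,k-t)$ for every listed $X$. Every $k$-set contains a listed set, so the algorithm is correct. After a positive answer, a member of $\cF_I$ is found by adding one element at a time to $X$. This takes $O(n^2)$ further calls, each within the same time bound.

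The number $t$ is a mode of the binomial distribution with parameters $k$ and $p$, so $\binom ktp^tc^{-(k-t)}\ge\frac1{k+1}$. Consequently,
\begin{equation}\label{eq:cost}
\frac{\binom nt}{\binom kt}\,b^{n-t}c^{k-t}\le(k+1)\binom ntp^tb^{n-t}\le(k+1)\gamma^n ,
\end{equation}
and the calls take time $\gamma^nN^{O(1)}$ in total.

It remains to pay for generating the list. From $t\le(k+1)p$ we get $k-t\ge\frac t{c-1}-1$. The length of the list is therefore at most
\[
n^{O(1)}\binom ntp^tc^{-(k-t)}\le n^{O(1)}\gamma_0^n,\qquad\text{where }\gamma_0=1+pc^{-1/(c-1)}<\gamma .
\]
Choosing $\eps$ with $2^\eps\gamma_0\le\gamma$ gives the claimed time bound.

For enumeration, list $\cF^{k-t}_{I,X}$ in place of each call, and output the unions with $X$. As in~\cite{FGLS,GL}, repetitions are suppressed with a trie. Only this trie needs more than polynomial additional space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deterrors}]
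We may assume that $n$ is large. We list the sets $S\in\cF_I$ of each size $k$ separately, with $t$ as above. Fix $\delta>0$ with $\delta<\frac1\gamma<1-\delta$. The term $\binom ntp^tb^{n-t}$ in~\eqref{eq:cost} equals $\gamma^n\Pr[\mathrm{Bin}(n,p/\gamma)=t]$. If $|k/n-1/\gamma|>\delta$, it is at most $\gamma^ne^{-\Omega(n)}$ by Hoeffding's inequality, and we use the previous algorithm.

Otherwise $k$, $n-k$, $t_1=\lfloor t/2\rfloor$ and $t_2=t-t_1$ are all $\Theta(n)$. The witnesses have total size at most $(d-1)k$. So there is an integer $L$, depending only on $b,c,d$, and a set $Z^*\subseteq Z$ of size $z=\lceil(n-k)/2\rceil$ whose elements each lie in at most $L$ witnesses. Let $y=\lfloor\eta n\rfloor$ and $r=Ly$, where the constant $\eta>0$ is small enough that $y\le z$ and $r\le t_2/2$. The algorithm consists of three nested loops.
\begin{enumerate}
\item List sets $X_1\subseteq U$ by Lemma~\ref{lem:cover}, with class sizes $(k,z,n-k-z)$ and targets $(t_1,y,0)$.
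\item List sets $X_2\subseteq U\setminus X_1$ by Lemma~\ref{lem:cover}, with class sizes $(r,k-t_1-r,n-k-y)$ and targets $(r,t_2-r,0)$. Put $X=X_1\cup X_2$.
\item For each $T\in\cM^{k-t}_{I,X}$, compute the set $Y$ of all $u\in X$ such that $(X\cup T)\setminus\{u\}$ is a solution. If $|Y|\le r+y$, try removing each subset of $Y$ from $X\cup T$, and output the minimal solutions obtained.
\end{enumerate}
To see that $S$ is found, take $X_1$ with $t_1$ elements in $S$, a set $E$ of $y$ elements in $Z^*$, and no others. Let $R=\{v\in S:W_v\cap E\ne\emptyset\}$, so that $|R|\le r$. Extend $R\setminus X_1$ to an $r$-subset of $S\setminus X_1$, and use it as the first class in step 2. This gives a set $X_2$ with $R\setminus X_1\subseteq X_2\subseteq S$. The witnesses of the elements of $S\setminus R$ avoid $X$. Hence $T=S\setminus X$ is a minimal extension of size $k-t$. For this $T$ we have $X\cup T=S\cup E$ and $E\subseteq Y\subseteq E\cup R$, so step 3 outputs $S$.

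Up to a factor $2^{\eps n}N^{O(1)}$, the running time is at most
\[
\frac{\binom n{t_1+y}}{\binom k{t_1}\binom zy}\cdot\frac{\binom{n-t_1-y}{t_2}}{\binom{k-t_1-r}{t_2-r}}\cdot b^{n-t}c^{k-t}\,2^{r+y}.
\]
We use the estimates
\[
\binom n{t_1+y}\le\binom n{t_1}\Bigl(\frac n{t_1}\Bigr)^y,\quad
\binom{k-t_1}{t_2}\le\binom{k-t_1-r}{t_2-r}\Bigl(\frac{2n}{t_2}\Bigr)^r,\quad
\binom zy\ge\Bigl(\frac zy\Bigr)^y,
\]
and the identity $\binom n{t_1}\binom{n-t_1}{t_2}\big/\bigl(\binom k{t_1}\binom{k-t_1}{t_2}\bigr)=\binom nt/\binom kt$. They bound this expression by the left side of~\eqref{eq:cost} times $(C\eta)^y$, where $C$ does not depend on $\eta$. Taking $\eta\le1/(2C)$ gives the bound $\gamma^n2^{-\eta n}n^{O(1)}$. Finally, choose $\eps$ in Lemma~\ref{lem:cover} small enough to preserve the exponential saving in both cases.
\end{proof}

\section{Lower Bounds}

We prove Theorem~\ref{thm:lower} by taking products of one family of constant size.

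\begin{lemma}\label{lem:code}
Let $c>1$, $\gamma\le2$ and $0<\eps<\gamma-1$. For all large $s$ there are an integer $w$ and a family $\cC$ of at least $(\gamma-\eps)^s$ subsets of $\{1,\dots,s\}$, each of size $w$, such that every set $X$ lies in at most $b^{s-|X|}c^{w-|X|}$ members of $\cC$.
\end{lemma}

\begin{proof}
Let $\theta=b-\frac1c\in(0,1]$. By the binomial theorem, some $w$ satisfies $\binom sw\theta^{s-w}\ge\gamma^s/(s+1)$. Fix $\eta>0$ with $2^{-\eta}\gamma>\gamma-\eps$. Keep each $w$-set independently with probability $\theta^{s-w}2^{-\eta s}$.

Let $|X|=w-j$ with $j\ge0$, and put $M_j=b^{s-w+j}c^j$. The inequality $\binom{s-w+j}jx^j(1-x)^{s-w}\le1$, applied with $x=\frac1{bc}$, shows that $X$ has at most $M_j\theta^{-(s-w)}$ supersets of size $w$. So the expected number of kept supersets is at most $M_j2^{-\eta s}$.

Call a kept set $S$ \emph{bad} if, for some $j$, a $(w-j)$-subset of $S$ lies in at least $m_j=\lfloor M_j\rfloor$ other kept sets. We have $m_j\ge M_j/2\ge c^j/2\ge\lambda(j+1)$, where $\lambda=\min\{1,c-1\}/2$. A binomial variable with mean $\mu$ is at least $m$ with probability at most $(e\mu/m)^m$. So for large $s$, a kept set is bad with probability at most
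\[
\sum_{j\ge0}s^j\bigl(2e\,2^{-\eta s}\bigr)^{\lambda(j+1)}\le\frac12 .
\]
Let $\cC$ consist of the kept sets that are not bad. It satisfies the required upper bounds. Its expected size is at least $\gamma^s2^{-\eta s}/(2s+2)$, which exceeds $(\gamma-\eps)^s$ for large $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Apply Lemma~\ref{lem:code} with $\eps/2$. Fix $s$ so large that $a=\lfloor\log_2|\cC|\rfloor$ satisfies $2^a>(\gamma-\eps)^s$. Let $U$ consist of $r$ blocks of size $s$, and let $\cC^r$ be the family of sets whose part in every block belongs to $\cC$. Multiplying over the blocks, a set $X$ has at most $b^{n-|X|}c^{wr-|X|}$ supersets in $\cC^r$. They all have size $wr$, and can be listed with polynomial delay.

(i) Let $\cG_I$ consist of $\cC^r$ and of all sets with more than $w$ elements in some block. This family is closed under supersets, and all members of $\cC^r$ are minimal in it. Hence $|\cF_I|\ge(\gamma-\eps)^n$. A minimal extension $T$ of $X$ either satisfies $X\cup T\in\cC^r$, in which case $|T|=wr-|X|$, or is contained in one block. There are at most $r2^s=O(n)$ sets of the second kind. Listing the candidates and testing them for minimality shows that the system is efficiently hereditarily $(b,c)$-uniform.

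(ii) The instance is a circuit with $\nu$ inputs, padded so that $N\ge n$, and $r=\lceil\nu/a\rceil$. A fixed surjection $\cC\to\{0,1\}^a$, applied in every block, maps $\cC^r$ onto the assignments of the inputs, where surplus bits are ignored. Let $\cF_I$ consist of the sets mapped to satisfying assignments. To solve \phiext{}, answer no if $k<wr-|X|$, and otherwise test all supersets of $X$ in $\cC^r$. Finally, $(\gamma-\eps)^s=2^{(1-\delta)a}$ for some $\delta>0$, so $(\gamma-\eps)^n=O(2^{(1-\delta)\nu})$.
\end{proof}

\section{Minimal Hitting Sets}

The standard branching on an edge shows that minimal $d$-hitting sets are hereditarily $(1,d)$-uniform. So Theorem~\ref{thm:errors} improves the bound $(2-\frac1d)^n$ for every $d\ge2$. We obtain our explicit bounds from the extreme choice $q=1$. Then $X=U$, no subroutine is called, and the process is the random greedy algorithm. The events $\cE_S$ are disjoint by Lemma~\ref{lem:event}, so
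\begin{equation}\label{eq:sum}
\sum_{S\in\cF_I}\omega(S)\le1 .
\end{equation}

\subsection{Analysis}

Let $P(r)=1+r+\dots+r^{d-2}$, and define
\[
G(\kappa)=\int_0^1\ln\bigl(1+\kappa P(r)\bigr)\,dr,\qquad
\rho_d=\exp\Bigl(\max_{\kappa>0}\frac{G(\kappa)}{1+\kappa}\Bigr).
\]
The maximum exists because the ratio is positive and tends to $0$ at both ends. For a given $\kappa$, we also write
\[
a(r)=(1-r)+\kappa(1-r^{d-1})=(1-r)\bigl(1+\kappa P(r)\bigr).
\]

\begin{lemma}\label{lem:rho}
For $q=1$, every minimal $d$-hitting set $S$ has $\omega(S)\ge\rho_d^{-n}$.
\end{lemma}

\begin{proof}
Let $\kappa$ be a maximizer. Then $G'(\kappa)=G(\kappa)-\kappa G'(\kappa)=\ln\rho_d$. The function $\chi(r)=\exp(-\int_0^rdx/a(x))$ decreases from $1$ to $0$ on $[0,1]$. Let $\sigma$ be the density of $\chi(r)$ for uniform $r$, so that $\sigma(\chi(r))=a(r)/\chi(r)$. The minimum of $d-1$ samples is $\chi$ applied to the maximum of $d-1$ uniform variables. Exchanging the order of integration in Lemma~\ref{lem:jensen} gives
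\begin{align*}
B&=\int_0^1\frac{1-x^{d-1}}{a(x)}\,dx=G'(\kappa),\\
A&=\int_0^1\ln a(r)\,dr+\int_0^1\frac{1-x}{a(x)}\,dx=\bigl(G(\kappa)-1\bigr)+\bigl(1-\kappa G'(\kappa)\bigr).
\end{align*}
Thus $A=B=\ln\rho_d$.
\end{proof}

\subsection{Algorithm}

To remove the randomness, we give every minimal hitting set a short code and try all short codes. We describe a sample by its position in a shared random list, an idea from rejection sampling protocols such as that of Harsha et al.~\cite{HJMR}.

\begin{lemma}\label{lem:rounds}
For every $\eps>0$, the minimal $d$-hitting sets can be enumerated deterministically, without repetitions, in time $(\rho_d+\eps)^nN^{O(1)}$ and polynomial space.
\end{lemma}

\begin{proof}
Let $J$ and $s$ be constants. Split $U$ into $\lceil n/s\rceil$ blocks of size at most $s$. There are $J$ rounds, numbered $j=0,\dots,J-1$. For each round $j$ and block $Q$, a \emph{seed} provides a uniformly random vector $\lambda\in\{1,\dots,J-j\}^Q$ and an independent uniformly random linear order on the subsets of $Q$. Different rounds are independent, and within a round the blocks are $(d-1)$-wise independent. The data for one block range over a set of constant size, so the standard construction from polynomials over finite fields gives a space of $n^{O(1)}$ seeds.

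\emph{Decoding.} A \emph{code} consists of a pair $(y,i)$ with $0\le y\le s$ and $1\le i\le2^s$ for each round and block. Its \emph{weight} is the product of the numbers $i$. Start with $Y=\emptyset$. At the beginning of round $j$, let $V_j$ be the set of $v\notin Y$ such that $Y\cup\{v\}$ contains no edge. For each block $Q$, add to $Y$ the $i$-th subset of size $y$ of $V_j\cap Q$ in the order given by the seed. Reject the code if there is no such subset. The result is $U\setminus Y$.

\emph{Encoding.} Let $S$ be a minimal hitting set. We keep $Y\subseteq Z$. Let $Z_j=Z\setminus Y$ at the beginning of round $j$. Since $Z$ contains no edge, $Z_j\subseteq V_j$. In block $Q$, let $y$ be the number of $u\in Z_j\cap Q$ with $\lambda_u=1$. Choose the first $y$-subset of $Z_j\cap Q$, and let $i$ be its position among the $y$-subsets of $V_j\cap Q$. The last round takes all of $Z_j$, so this code decodes to $S$.

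\emph{Weight.} If $Z$ is empty, the weight is $1$. Otherwise let $m=|Z|$ and $\kappa=|S|/m$. Consider round $j$, and put $r=j/J$ and $\delta=1/(J-j)$. Given the earlier rounds, the chosen subset contains each element of $Z_j\cap Q$ independently with probability $\delta$. The choices in a block depend only on the data of that block. So the rounds in which the elements of $Z$ are chosen are uniform and $(d-1)$-wise independent. An element $v\in S$ is outside $V_j$ once $W_v\subseteq Y$. Therefore
\[
\E|Z_j|=m(1-r)\qquad\text{and}\qquad\E|V_j|\le m\,a(r).
\]
Condition on the earlier rounds, and let $\alpha=|V_j\cap Q|$ and $z=|Z_j\cap Q|$. Given $y$, the mean of $i$ is $(\binom\alpha y+1)/(\binom zy+1)\le\binom\alpha y/\binom zy$. For every $x>0$ we have $\binom\alpha y\le e^{\alpha x}x^{-y}$. Since $y$ is binomial and takes at most $s+1$ values,
\[
\E\ln\binom zy\ge zH(\delta)-\ln(s+1)\ge z\delta\Bigl(\ln\frac1\delta+1-\delta\Bigr)-\ln(s+1).
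\]
By Jensen's inequality,
\[
\E\ln i\le\alpha x+z\delta\Bigl(\ln\frac\delta x-1+\delta\Bigr)+\ln(s+1).
\]
Take $x=1/(Ja(r))$, so that $\delta/x=1+\kappa P(r)$. Sum over the blocks and average over the earlier rounds. Round $j$ then contributes at most
\[
\frac mJ\bigl(\ln(1+\kappa P(r))+\delta\bigr)+\lceil n/s\rceil\ln(s+1)
\]
to the expected logarithm of the weight. The function $P$ is nondecreasing and $mG(\kappa)\le n\ln\rho_d$. So for some seed the code of $S$ has weight at most $M$, where
\[
\ln M=n\ln\rho_d+n\,\frac{1+\ln J}J+J\lceil n/s\rceil\ln(s+1).
\]

\emph{Enumeration.} The number of codes of weight at most $M$ is at most
\[
M\Bigl((s+1)\sum_{i\le2^s}\frac1i\Bigr)^{J\lceil n/s\rceil}\le M(s+1)^{2J\lceil n/s\rceil}.
\]
This is $O((\rho_d+\eps)^n)$ if first $J$ and then $s$ is large enough. Depth-first search lists these codes with polynomial delay, and we decode each of them with every seed. We output a result $S$ only if it is a minimal hitting set, the seed is the first one under which the code of $S$ has weight at most $M$, and the current code is that code. These conditions can be checked in polynomial time, and they hold exactly once for each $S$.
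\end{proof}

\subsection{Results}

\begin{theorem}\label{thm:hs}
A hypergraph of rank $d\ge2$ on $n$ vertices has at most $\rho_d^n$ minimal hitting sets. For every $\eps>0$, they can be enumerated deterministically in time $(\rho_d+\eps)^nN^{O(1)}$ and polynomial space. Moreover,
\[
\rho_3<1.5968,\qquad\rho_4<1.681,\qquad\rho_5<1.736,\qquad\rho_d\le2-\frac{\pi^2}{6d}+O(d^{-2}).
\]
\end{theorem}

\begin{proof}
The first two claims follow from~\eqref{eq:sum} and Lemmas~\ref{lem:rho} and~\ref{lem:rounds}. The function $G$ is concave and so lies below its tangents. Hence $\ln\rho_d\le\max\{G'(\kappa),G(\kappa)-\kappa G'(\kappa)\}$ for every $\kappa$. For $d=3$,
\[
G(\kappa)=\frac{(1+2\kappa)\ln(1+2\kappa)-(1+\kappa)\ln(1+\kappa)}\kappa-1,
\]
and at $\kappa=1.4527$ both terms are less than $0.468$. For $d=4$ and $\kappa=1.34$, evaluating the integrals shows that both are less than $0.5193$. For $d=5$ and $\kappa=1.275$, both are less than $0.5511$.

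For the asymptotic bound, note that $\frac\kappa{1+\kappa-r}\ge e^{-(1-r)/\kappa}\ge r^{1/\kappa}$. This gives $a(r)\le(1+\kappa-r)(1-r^{d-1+1/\kappa})$. Put $x=1/(1+\kappa)$. Integrating, with the power series of the logarithm for the second factor, we get
\[
\frac{G(\kappa)}{1+\kappa}\le H(x)-x\sum_{j\ge1}\frac1{j\,(j(d-1+1/\kappa)+1)}\le\ln2-2\Bigl(x-\frac12\Bigr)^2-\frac{\pi^2x}{6(d+1/\kappa)} .
\]
If $|x-\frac12|>\frac14$, this is at most $\ln2-\frac18$. Otherwise $1/\kappa\le3$, and maximizing the resulting quadratic in $x$ gives $\ln2-\frac{\pi^2}{12d}+O(d^{-2})$.
\end{proof}

\section{Minimal 3-Hitting Sets}

For $d=3$ we improve on Lemma~\ref{lem:jensen} by allowing the two labels in a witness to be correlated. For a loopless multigraph $F$, define
\[
\cZ(F)=\int_{[0,1]^{V(F)}}\prod_{uu'\in E(F)}\min\{x_u,x_{u'}\}\,dx .
\]
If $q=1$ and all witnesses have two elements, then~\eqref{eq:omega} equals $\cZ(F)$ for the multigraph of witnesses on $Z$.

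\subsection{Analysis}

A function $\varphi\ge0$ on binary strings is \emph{log-supermodular} if $\varphi(z)\varphi(z')\le\varphi(z\wedge z')\varphi(z\vee z')$ for all $z,z'$. Consider a product of factors, each depending on some of finitely many binary variables. Its \emph{partition function} is its sum over all assignments. An \emph{$M$-cover} has $M$ copies of each variable and of each factor. For every incidence between a variable and a factor, it joins their copies by a perfect matching.

\begin{proposition}[Ruozzi~\cite{Ruozzi}]\label{prop:ruozzi}
If all factors are log-supermodular, then the partition function of any $M$-cover is at most the $M$-th power of the original partition function.
\end{proposition}

The next lemma is the resulting Bethe lower bound. The passage from covers to this bound is due to Vontobel~\cite{Vontobel} and Ruozzi, and we include it for completeness.

\begin{lemma}\label{lem:bethe}
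Let $\tau$ be a symmetric density on $[0,1]^2$ with marginal $\sigma$, such that
\[
A=\int\sigma\ln\sigma\qquad\text{and}\qquad B=\iint\tau(x,y)\ln\frac{\tau(x,y)}{\sigma(x)\sigma(y)\min\{x,y\}}\,dx\,dy
\]
are finite. If $F$ has $m$ vertices and $k$ edges, then $\ln\cZ(F)\ge-mA-kB$.
\end{lemma}

\begin{proof}
Let $\cZ_J(F)$ be the average of the integrand over the grid $\{1/J,\dots,J/J\}^{V(F)}$. Encode the value $i/J$ by the string $1^i0^{J-i}$, and give weight zero to all other strings. The valid strings form a chain, and
\[
\min\{x,y\}\min\{x',y'\}\le\min\{x,y'\}\min\{x',y\}\qquad\text{whenever }x\le x'\text{ and }y'\le y .
\]
So all factors are log-supermodular. Form $F'$ by replacing each vertex of $F$ by $M$ copies, and each edge by an independent uniformly random perfect matching. Proposition~\ref{prop:ruozzi} gives $\cZ_J(F')\le\cZ_J(F)^M$.

Let $\hat\tau$ be a symmetric distribution on pairs of grid points, with marginal $\hat\sigma$, such that $M\hat\tau$ is integral. There are $e^{mMH(\hat\sigma)-o(M)}$ assignments in which the copies of every vertex have empirical distribution $\hat\sigma$. For each of them, a random matching has empirical distribution $\hat\tau$ with probability $e^{M(H(\hat\tau)-2H(\hat\sigma))-o(M)}$. Taking the expectation of $\cZ_J(F')$ and letting $M\to\infty$, we obtain
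\[
\ln\cZ_J(F)\ge-m\bigl(\ln J-H(\hat\sigma)\bigr)-k\bigl(2H(\hat\sigma)-H(\hat\tau)-\E_{\hat\tau}\ln\min\{x,y\}\bigr).
\]
By continuity this holds for every symmetric $\hat\tau$. Obtain $\hat\tau$ from $\tau$ by rounding both coordinates up. Rounding does not increase relative entropy or mutual information, and does not decrease the minimum. So the two brackets are at most $A$ and $B$. Now let $J\to\infty$.
\end{proof}

\subsection{Results}

\begin{theorem}\label{thm:three}
A hypergraph of rank $3$ on $n$ vertices has at most $1.5933^n$ minimal hitting sets, and a randomized algorithm enumerates them in time $O(1.5933^n)$. A tournament on $n$ vertices has at most $1.5933^n$ minimal feedback vertex sets, and they can be enumerated deterministically in time $O(1.5933^n)$ and polynomial space.
\end{theorem}

\begin{proof}
Let $D=50/17$, and let $\psi$ denote the digamma function. Put
\[
K=\frac{\Gamma(1/D)\,\Gamma(1/2)}{\Gamma(1/D+1/2)}\approx4.14488,\qquad
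\Delta=\psi\Bigl(\frac32+\frac1D\Bigr)-\psi\Bigl(1+\frac1D\Bigr)\approx0.43881 .
\]
Define $\phi_1>0$ by $\phi_1^{D-2}=K^2/(2D)$. Let $u(x)$ be the quantile function of the beta distribution with parameters $(1/D,1/2)$, so that $u'=Ku^{1-1/D}(1-u)^{1/2}$. Let $\phi=\phi_1u^{1/D}$. Then $(\phi')^2=\frac2D(\phi_1^D-\phi^D)$. Hence $\phi''=-\phi^{D-1}$ and $\phi(0)=\phi'(1)=0$, which means that
\[
\phi(x)=\int_0^1\min\{x,y\}\,\phi(y)^{D-1}\,dy .
\]
The mean of this beta distribution is $2/(D+2)$, so $\Lambda=\int\phi^D=2\phi_1^D/(D+2)$. It follows that
\[
\tau(x,y)=\min\{x,y\}\,\phi(x)^{D-1}\phi(y)^{D-1}/\Lambda
\]
is a symmetric density with marginal $\sigma=\phi^D/\Lambda=\frac{D+2}2u$. Under $\sigma$, the variable $u$ has the beta distribution with parameters $(1+1/D,1/2)$, so $\E\ln u=-\Delta$. The quantities in Lemma~\ref{lem:bethe} are therefore
\[
A=\ln\frac{D+2}2-\Delta\approx0.46564,\qquad
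B=\ln\Lambda-2\,\E\ln\phi=\ln\frac{K^2}{D(D+2)}+\frac{2\Delta}D\approx0.46573 .
\]
Both are less than $0.4658$.

Let $S$ be a minimal hitting set. If $|Z|\ge2$, enlarge every witness within $Z$ to exactly two elements. This can only decrease~\eqref{eq:omega}, so Lemma~\ref{lem:bethe} gives $\omega(S)\ge e^{-0.4658n}$. If $|Z|\le1$, then $\omega(S)\ge1/n\ge e^{-0.4658n}$. Since $e^{0.4658}<1.5933$, the bound on the number of sets follows from~\eqref{eq:sum}. Repeating the process of Section~\ref{sec:random} with $q=1$ a total of $\lceil(n+1)e^{0.4658n}\rceil$ times finds them all with probability more than $\frac12$.

The feedback vertex sets of a tournament are the hitting sets of its directed triangles. Gaspers and Mnich~\cite{GM} enumerate the minimal ones with polynomial delay and polynomial space, which gives the last claim.
\end{proof}

\section{Conclusion}

The bound $(1+b-\frac1c)^n$ of Gaspers and Lee can be attained deterministically with polynomial overhead, and Theorem~\ref{thm:lower} shows that its base is the right one for general set systems. For enumerating the minimal solutions of problems of bounded rank, samples with errors give a smaller base whenever $c>1$.

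We have not determined the exact number of minimal hitting sets. For rank $3$, the base lies between $10^{1/5}\approx1.5849$ and $1.5933$. Since $\cZ(K_4)=1/105$, and $K_4$ has ten vertices and edges in total, a bound on $\cZ(F)$ for all multigraphs $F$ cannot give a base below $105^{1/10}\approx1.5926$. Reaching $10^{1/5}$ would need information about which witness graphs occur, or a different process. For large rank, it remains open whether the saving is of order $1/d$ or $(\log d)/d$. Finally, minimal feedback vertex sets in general graphs have unbounded rank, and we do not improve the base given for them in~\cite{GL}. By Theorem~\ref{thm:lower}(i), an improvement has to use more than the uniformity bound proved there.

\end{document}
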